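# On Bott Periodicity, Hilbert–Hadamard Spaces and the Functional Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Hilbert–Hadamard space and let $\mathcal A(M)$ be the $C^*$-algebra attached to it by Gong, Wu and Yu. We decide whether the Bott homomorphism $C_0(\mathbb R)\to\mathcal A(M)$ must induce an isomorphism in $K$-theory. It does for the space of $L^2$-Riemannian metrics on a closed manifold, and for the continuum powers of every separable Hadamard manifold of finite or infinite dimension. It does not for infinite-dimensional hyperbolic space. More generally, we compute $K_*(\mathcal A(M))$ for the symmetric spaces of $O(p,\infty)$, $U(p,\infty)$ and $Sp(p,\infty)$.

## 1. Introduction.

Let $M$ be a Hilbert–Hadamard space. In their work on the Novikov conjecture, Gong, Wu and Yu [8] introduced a $C^*$-algebra $\mathcal A(M)$ generated by graded $*$-homomorphisms $\beta_x:C_0(\mathbb R)\to\mathcal A(M)$, one for each $x\in M$. When $M$ is a Hilbert space, $\beta_x$ induces an isomorphism in $K$-theory by the periodicity theorem of Higson, Kasparov and Trout [11]. When $M$ is admissible, the induced map is injective [8]. Its surjectivity, and with it the existence of an inverse "Dirac" element for curved spaces of infinite dimension, has remained open. See [14] for a recent summary. To our knowledge, $K_*(\mathcal A(M))$ has not been computed for any such space.

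We show that periodicity holds for the spaces that motivated the construction and fails in general. If $X$ is separable and is either admissible or a Hadamard manifold of any dimension, then $\beta_x$ is a $KK$-equivalence for the continuum power $M=L^2(\Omega,X)$. This includes the space of $L^2$-Riemannian metrics with a fixed volume form. On the other hand, let $M$ be the symmetric space of negative $p$-planes in $\mathbb F^{p,\infty}$, where $\mathbb F=\mathbb R$, $\mathbb C$ or $\mathbb H$. This space is admissible, and
$$K_i(\mathcal A(M))\cong\bigoplus_{k=0}^pK_{i+1}\big(\operatorname{Gr}_k(\mathbb F^p)\big),$$
with the $K$-homology of Grassmannians on the right. The Bott class accounts only for the term $k=0$. In particular, $K_1(\mathcal A(M))\cong\mathbb Z^2$ for infinite-dimensional hyperbolic space.

The method shares the viewpoint of Trout [15], who identifies graded $*$-homomorphisms on $C_0(\mathbb R)$ with odd self-adjoint operators $D$, performs homotopies on the operators, and uses $f(TD)$, $T\to\infty$, to concentrate a class on the kernel of $D$. We pass from the homomorphisms $\beta_x$ to their operators and form *affine combinations* of these, with coefficients of either sign. In Section 3 we prove that rescaling such a family gives an asymptotic morphism which identifies the $K$-theory of the algebra with that of the zero set of the family. The zero sets are analyzed for continuum powers in Section 4 and for symmetric spaces in Section 5.

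Continuum powers were used in [8] to deform group actions, and were taken further in [7]. Here their role is to make a space of Gram matrices convex. Removing topology by convexity is a familiar step in this subject [9]. We do not treat group actions, which are the main concern of [8, 10], or the irreducible symmetric spaces of infinite rank.

## 2. Hilbert–Hadamard Spaces and Clifford Algebras.

This section recalls the construction of [8] and two facts from $K$-theory. General references are [1] and [2].

As in [8, 11], $K_*$ denotes the $K$-theory of the underlying *ungraded* algebra, and indices are taken modulo 2. A $*$-homomorphism is a *$K$-equivalence* if it induces an isomorphism on $K_*$. An algebra is *acyclic* if its $K$-theory vanishes. For a locally compact space $Z$ we write $K^i(Z)=K_i(C_0(Z))$.

For a real Hilbert space $H$, let $\operatorname{Cl}(H)$ be the complex Clifford $C^*$-algebra, in which $h=h^*$ and $h^2=|h|^2$ for $h\in H$. Each $h$ gives a graded $*$-homomorphism $f\mapsto f(h)$ on $C_0(\mathbb R)$. For fixed $f$ the map $h\mapsto f(h)$ is uniformly continuous, as one checks on resolvents.

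A *Hilbert–Hadamard space* is a complete CAT(0) space $M$ each of whose tangent cones $T_yM$ embeds isometrically in a Hilbert space. We put the tip at the origin and write $H_yM$ for the closed linear span of the cone. The space is *admissible* if it contains an increasing sequence of closed convex subsets, each isometric to a finite-dimensional Riemannian manifold, with dense union.

The logarithm $\log_y:M\to T_yM$ is 1-Lipschitz and satisfies $|\log_yx|=d(x,y)$. The positive multiples of its values are dense in $T_yM$. If $\gamma:[0,1]\to M$ is the geodesic from $y$ to $z$, the first variation formula [2, II.3] reads
$$\frac d{ds}\Big|_{s=0^+}\tfrac12d(\gamma(s),x)^2=-\langle\log_yz,\log_yx\rangle.\tag{2.1}$$

Let $t\mathbb R$ denote $\mathbb R$ for $t>0$ and $\{0\}$ for $t=0$. Let $\Pi_b(M)$ be the $C^*$-algebra of bounded elements of
$$\prod_{(y,t)\in M\times[0,\infty)}\operatorname{Cl}(H_yM\oplus t\mathbb R).$$
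The *Clifford operator* and the *Bott homomorphism* centered at $x\in M$ are
$$C_x(y,t)=(-\log_yx,\ t),\qquad\beta_x(f)=f(C_x)\in\Pi_b(M).$$
For $F\subset M$, let $\mathcal A(M,F)$ be the $C^*$-algebra generated by the images of the $\beta_x$, $x\in F$. Put $\mathcal A(M)=\mathcal A(M,M)$. Multiplication by $C_x$ is the operator associated with $\beta_x$ by the converse functional calculus of [15]. We have
$$|C_x(y,t)-C_{x'}(y,t)|\le d(x,x').\tag{2.2}$$
Hence the $\beta_x$ are all homotopic, and $\mathcal A(M)$ is the inductive limit of the $\mathcal A(M,F)$ over any directed family of subsets with dense union.

**Example 2.1.** Three kinds of spaces will occur.

a.) A *Hadamard manifold* is a complete, simply connected Riemannian manifold of nonpositive curvature, modeled on a Hilbert space of finite or infinite dimension. Here $T_yM=H_yM$ and $-\log_yx=\operatorname{grad}\frac12d(x,\cdot)^2(y)$.

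b.) Let $X$ be a separable Hilbert–Hadamard space and let $(\Omega,\omega)$ be a standard nonatomic measure space of finite, nonzero mass. The *continuum power* $L^2(\Omega,X)$ consists of the classes of measurable maps $\Omega\to X$ at finite distance from the constant maps, where
$$d(y,y')^2=\int_\Omega d(y(\sigma),y'(\sigma))^2\,d\omega(\sigma).$$
It is a separable Hilbert–Hadamard space, geodesics in it are formed pointwise, and simple functions are dense [8]. If $\Omega$ is a closed $n$-manifold with a density and $X=SL(n,\mathbb R)/SO(n)$, this is the space of $L^2$-Riemannian metrics.

c.) Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and give $\mathbb F^p\oplus\ell^2(\mathbb F)$ the form $|w|^2-|u|^2$. The negative definite $p$-planes form a Hadamard manifold $X_p(\mathbb F)$, a symmetric space of rank $p$ [5]. The space $X_1(\mathbb R)$ is infinite-dimensional hyperbolic space.

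**Theorem 2.2** (Higson–Kasparov–Trout [11, §2]). *Let $H$ be a finite-dimensional Euclidean space. Let $\mathcal A(H)$ be the algebra of all $\xi\in C_0(H\times[0,\infty),\operatorname{Cl}(H\oplus\mathbb R))$ with $\xi(h,0)\in\operatorname{Cl}(H)$ for all $h$. Then the homomorphism $\beta_H:C_0(\mathbb R)\to\mathcal A(H)$ which sends $f$ to $(h,t)\mapsto f((h,t))$ is a $K$-equivalence.*

The next lemma is a $K$-theory version of a theorem of Dadarlat [4]. We include the proof because our fields need not be continuous.

**Lemma 2.3.** *A $C_0(\mathbb R^N)$-linear $*$-homomorphism between $C_0(\mathbb R^N)$-algebras is a $K$-equivalence if it is one on every fiber.*

*Proof.* By passing to the mapping cone, it suffices to show that a $C_0(\mathbb R^N)$-algebra $C$ with acyclic fibers is acyclic. Projecting to one coordinate and using induction, we may take $N=1$. Regard $C$ as an algebra over $[-\infty,\infty]$ with zero fibers at the endpoints.

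For $a<s<b$ the fiber $C_s$ is acyclic, so the Mayer–Vietoris sequence gives
$$K_*(C_{[a,b]})\cong K_*(C_{[a,s]})\oplus K_*(C_{[s,b]}).$$
A nonzero class would therefore remain nonzero on a nested sequence of closed intervals shrinking to a point $s$. The inductive limit of the corresponding quotients is $C_s$. This contradicts the continuity of $K$-theory. ∎

## 3. The Rescaled Functional Calculus.

Let $\mathbb A$ be a finite-dimensional real affine space.

**Definition 3.1.** An *affine Clifford family* on $\mathbb A$ consists of a closed set $Y\subset\mathbb R^N\times\mathbb R$ and, for each $\eta\in Y$, an affine map $c_\eta:\mathbb A\to H_\eta$ into a Euclidean space which is linearly spanned by the image. The kernels $k_\eta(a,a')=\langle c_\eta(a),c_\eta(a')\rangle$ are required to satisfy:

i.) $k_\eta(a,a')$ is continuous in $\eta$;

ii.) if $(b,r)\in Y$ and $\rho\ge0$, then $(b,r+\rho)\in Y$ and $k_{(b,r+\rho)}=k_{(b,r)}+\rho$.

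The *algebra* $\mathcal C(Y)$ of the family is the closed span, in the supremum norm, of the sections
$$\eta\mapsto g(\eta)\,c_\eta(a_1)\cdots c_\eta(a_j)\in\operatorname{Cl}(H_\eta),\qquad g\in C_c(Y),\quad j\ge0.$$
The *zero set* of the family is $Z=\{(\eta,a)\in Y\times\mathbb A:c_\eta(a)=0\}$.

Both $\mathcal C(Y)$ and $Z$ depend only on the kernels. The dimension of $H_\eta$ may jump. Nevertheless, the $H_\eta$ can be realized as subspaces of one Euclidean space $L$ in such a way that $c_\eta$ is continuous in $\eta$. Indeed, embed $\mathbb A$ in a Euclidean space $L$ as a hyperplane missing the origin. Extend $k_\eta$ bilinearly, regard it as a positive operator on $L$, and take $c_\eta(a)=k_\eta^{1/2}a$.

**Lemma 3.2.** *In any such realization,*
$$\mathcal C(Y)=\{\xi\in C_0(Y,\operatorname{Cl}(L)):\xi(\eta)\in\operatorname{Cl}(H_\eta)\text{ for all }\eta\}.$$
*A $C^*$-subalgebra which contains $C_0(Y)$ and maps onto every $\operatorname{Cl}(H_\eta)$ is all of $\mathcal C(Y)$.*

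*Proof.* Let $D$ be a $C^*$-subalgebra of the right-hand side with these two properties, and let $\xi$ belong to the right-hand side. Each $\eta$ has a neighborhood on which some element of $D$ is within $\varepsilon$ of $\xi$. A partition of unity on the compact set $\{\|\xi\|\ge\varepsilon\}$ combines finitely many of these into an element of $D$ within $\varepsilon$ of $\xi$ everywhere. Since $\mathcal C(Y)$ itself has the two properties, both assertions follow. ∎

Put $\mathcal B=C_0(\mathbb A)\otimes\mathcal C(Y)$, viewed as an algebra of sections over $Y\times\mathbb A$. The functional calculus gives a continuous family of $*$-homomorphisms
$$\Phi_T:C_0(\mathbb R\times Y\times\mathbb A)\to\mathcal B,\qquad\Phi_T(f\otimes g)(\eta,a)=g(\eta,a)\,f(Tc_\eta(a)),\qquad T\ge1.$$
If $h$ has compact support disjoint from $\mathbb R\times Z$, then $\Phi_T(h)=0$ for large $T$. Thus $\|\Phi_T(h)\|\to0$ whenever $h$ vanishes on $\mathbb R\times Z$. It follows that $\{\Phi_T\}$ defines an asymptotic morphism [3] from $C_0(\mathbb R\times Z)$ to $\mathcal B$.

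To describe the induced map, let $\mathcal E$ be the $C^*$-algebra of pairs
$$(h,\xi)\in C_0(\mathbb R\times Z)\oplus C_b([1,\infty),\mathcal B)$$
such that $\xi(T)-\Phi_T(\tilde h)\to0$ for one, and hence every, extension $\tilde h$ of $h$. There is an exact sequence
$$0\to C_0([1,\infty),\mathcal B)\to\mathcal E\xrightarrow{\ e\ }C_0(\mathbb R\times Z)\to0.\tag{3.1}$$
The ideal is contractible, so $e$ is a $K$-equivalence. The induced map is $\Phi_*=(\operatorname{ev}_1)_*\,e_*^{-1}$, where $\operatorname{ev}_1(h,\xi)=\xi(1)$.

**Theorem 3.3** (Localization). *For every affine Clifford family,*
$$\Phi_*:K_*(C_0(\mathbb R\times Z))\to K_*(C_0(\mathbb A)\otimes\mathcal C(Y))$$
*is an isomorphism.*

*Proof.* The projection $Y\to\mathbb R^N$ makes (3.1) an extension of $C_0(\mathbb R^N)$-algebras, and $\operatorname{ev}_1$ is $C_0(\mathbb R^N)$-linear. Let $Y_b$ and $Z_b$ be the parts of $Y$ and $Z$ over $b\in\mathbb R^N$. The fibers of $\mathcal C(Y)$ and $C_0(Z)$ at $b$ are $\mathcal C(Y_b)$ and $C_0(Z_b)$. Passing to a fiber is exact, so the fiber of (3.1) is the extension built from the restricted family over $Y_b$. By Lemma 2.3, applied to $\operatorname{ev}_1$, we may assume that $Y=Y_b$ and that this set is not empty.

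Since $k_\eta(a,a)\ge0$, condition ii.) shows that $Y$ is a half-line $[r_0,\infty)$. Let $t_0$ be the distance from the origin to the affine subspace $c_{r_0}(\mathbb A)$, and let $H$ be the parallel linear subspace. Then $c_{r_0}(a)=(\pi(a),t_0)$ for an affine surjection $\pi:\mathbb A\to H$. By ii.), the entire family is realized in $H\oplus\mathbb R$ as
$$c_t(a)=(\pi(a),t),\qquad t=(t_0^2+r-r_0)^{1/2}\in[t_0,\infty).$$

Suppose $t_0>0$. Then $Z$ is empty, and $\mathcal C(Y)=C_0([t_0,\infty))\otimes\operatorname{Cl}(H\oplus\mathbb R)$ is contractible by Lemma 3.2. Both groups vanish.

Suppose $t_0=0$. Write $\mathbb A=W\times H$, with $W$ a vector space and $\pi$ the second projection. Then $Z\cong W$, and Lemma 3.2 gives $\mathcal B=C_0(W)\otimes\mathcal A(H)$. Define $*$-homomorphisms $\Psi_T:C_0(\mathbb R\times W)\to\mathcal B$ by
$$\Psi_T(f\otimes g)(w,h,t)=g(w)\,f(T(h,t)).$$
Extend $g$ from $Z$ by $\tilde g(w,h,t)=g(w)\chi(h,t)$, where $\chi$ has compact support and equals 1 near $(0,0)$. Then $\Psi_T(f\otimes g)-\Phi_T(f\otimes\tilde g)\to0$. So the family $\{\Psi_T\}$ splits $e$, and
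$$\Phi_*=(\Psi_1)_*=(\operatorname{id}_{C_0(W)}\otimes\beta_H)_*.$$
This is an isomorphism by Theorem 2.2. ∎

In applications the asymptotic morphism can be replaced by a single $*$-homomorphism. Write $Z_a=\{\eta:c_\eta(a)=0\}$ for $a\in\mathbb A$.

**Corollary 3.4.** *Let $U\subset\mathbb A$ be open, and assume:*

*i.) $|c_\eta(a)|\to\infty$ as $\eta\to\infty$ in $Y$, uniformly for $a$ in compact subsets of $U$;*

*ii.) $Z_a$ is nonempty and contractible for $a\in U$;*

*iii.) $K^*(Z_a)=0$ for $a\notin U$.*

*Then the $*$-homomorphism*
$$\Lambda:C_0(\mathbb R\times U)\to C_0(\mathbb A)\otimes\mathcal C(Y),\qquad\Lambda(f\otimes g)(a)=g(a)\,f(c(a)),$$
*is a $K$-equivalence.*

*Proof.* By i.) and Lemma 3.2, $f(c(a))$ belongs to $\mathcal C(Y)$ and depends norm continuously on $a\in U$. So $\Lambda$ is defined.

Also by i.), the projection $Z\to\mathbb A$ is proper over $U$. Pulling back and extending by zero gives a $C_0(\mathbb A)$-linear map $j:C_0(U)\to C_0(Z)$. On fibers it is $\mathbb C\to C(Z_a)$ for $a\in U$, and $0\to C_0(Z_a)$ otherwise. By ii.), iii.) and Lemma 2.3, $j$ is a $K$-equivalence.

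Let $\Lambda_T$ be defined like $\Lambda$, with $Tc$ in place of $c$. Given $g\in C_c(U)$, choose $\chi\in C_c(Y)$ with $0\le\chi\le1$ and with $\chi(\eta)=1$ whenever $|c_\eta(a)|\le1$ for some $a\in\operatorname{supp}g$. Then $\chi\otimes g$ extends $j(g)$, and
$$\|\Lambda_T(f\otimes g)-\Phi_T(f\otimes\chi\otimes g)\|\le\|g\|\sup_{|s|\ge T}|f(s)|\to0.$$
Hence $\operatorname{id}\otimes j$ and the family $\{\Lambda_T\}$ together define a $*$-homomorphism into $\mathcal E$. This gives $\Lambda_*=\Phi_*(\operatorname{id}\otimes j)_*$, and Theorem 3.3 finishes the proof. ∎

## 4. Bott Periodicity for Continuum Powers.

Let $M$ be any Hilbert–Hadamard space and let $F\subset M$ be finite and nonempty. Put
$$\mathbb A_F=\Big\{a\in\mathbb R^F:\sum_xa_x=1\Big\},$$
and identify $F$ with the standard basis of $\mathbb R^F$. Let $Y_F$ be the closure of the set of Gram matrices
$$k_{y,t}(x,x')=\langle\log_yx,\log_yx'\rangle+t^2,\qquad x,x'\in F,$$
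as $(y,t)$ ranges over $M\times[0,\infty)$.

Each $k\in Y_F$ is positive semidefinite, so it is the Gram matrix of some vectors $c_k(x)$. Extend $c_k$ affinely to $\mathbb A_F$. Choose linear coordinates on the symmetric matrices whose last basis vector is the matrix with all entries 1. We then have an affine Clifford family on $\mathbb A_F$. Denote its zero set by $Z_F$.

The inequality (2.2) passes to the closure. So for $x_0\in F$,
$$|c_k(a)-c_k(x_0)|\le\sum_x|a_x|\,d(x,x_0).\tag{4.1}$$
In particular, a bound on $k(x_0,x_0)$ bounds every entry of $k$. It follows that condition i.) of Corollary 3.4 holds with $U=\mathbb A_F$.

**Proposition 4.1.** *There is an isomorphism $\mathcal C(Y_F)\cong\mathcal A(M,F)$ which takes $f(c(x))$ to $\beta_x(f)$. Consequently,*
$$K_i(\mathcal A(M,F))\cong K^{i+|F|}(Z_F).$$

*Proof.* For $k=k_{y,t}$, the assignment $c_k(x)\mapsto C_x(y,t)$ embeds $H_k$ isometrically in $H_yM\oplus t\mathbb R$. These embeddings define a $*$-homomorphism $\mathcal C(Y_F)\to\Pi_b(M)$. It is isometric because the $k_{y,t}$ are dense in $Y_F$.

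It remains to see that the elements $f(c(x))$ generate $\mathcal C(Y_F)$. They generate every fiber. Taking $f(s)=e^{-s^2}$ gives the functions $e^{-k(x,x)}$. Taking anticommutators with $f(s)=se^{-s^2}$ gives the functions
$$2k(x,x')\,e^{-k(x,x)-k(x',x')}.$$
Together these separate the points of $Y_F$ and have no common zero, so they generate $C_0(Y_F)$. Now apply Lemma 3.2. The last assertion is Theorem 3.3, since $\dim\mathbb A_F=|F|-1$. ∎

**Definition 4.2.** The space $M$ is *balanced* if, for every finite $F\subset M$ and every $a\in\mathbb A_F$,
$$\inf_{y\in M}\Big|\sum_{x\in F}a_x\log_yx\Big|=0.$$

By (4.1) and compactness, this says that $Z_F\to\mathbb A_F$ is onto for every $F$. By (2.2), it suffices to test finite subsets of a dense subset of $M$.

**Lemma 4.3.** *If $T_yM=H_yM$ for all $y$, or if $M$ is admissible, then $M$ is balanced.*

*Proof.* Suppose first that the tangent cones are Hilbert spaces. Put $h(y)=\frac12\sum a_xd(y,x)^2$. Since $\sum a_x=1$, the triangle inequality gives
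$$h(y)\ge\tfrac12d(y,x_0)^2-\lambda\,d(y,x_0)-\lambda$$
for some constant $\lambda$. So $h$ is a continuous function, bounded below, on a complete metric space. For each $\varepsilon>0$, Ekeland's principle [6] provides $y$ such that $h(z)\ge h(y)-\varepsilon d(y,z)$ for all $z$.

Let $v=\sum a_x\log_yx$. By (2.1), $\langle w,v\rangle\le\varepsilon|w|$ for $w=\log_yz$, and hence for all $w\in T_yM$. Taking $w=v$ gives $|v|\le\varepsilon$.

If $M$ is admissible, we may assume that $F$ lies in one of the finite-dimensional closed convex submanifolds. For $y$ in that submanifold, (2.1) shows that the inner products $\langle\log_yx,\log_yx'\rangle$ are the same there as in $M$. So the first case applies. ∎

**Proposition 4.4.** *Let $x_0\in M$.*

*a.) If $M$ is not balanced, then $\beta_{x_0}$ is null-homotopic.*

*b.) If $M$ is balanced and every $Y_F$ is convex, then $\beta_{x_0}:C_0(\mathbb R)\to\mathcal A(M)$ is a $K$-equivalence.*

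*Proof.* Let $x_0\in F$. For $a\in\mathbb A_F$ and $s\in[0,1]$, put $a^s=x_0+s(a-x_0)$.

a.) Choose $F$ and $a$ with $|c_k(a)|\ge\delta>0$ on $Y_F$. The homomorphisms $f\mapsto f(c(a^s))$ connect $\beta_{x_0}$ to $f\mapsto f(c(a))$. Then $\|f(Tc(a))\|\to0$ as $T\to\infty$.

b.) The set $Z_a=\{k\in Y_F:k(a,a)=0\}$ is nonempty. It is convex because $k(a,a)$ is linear in $k$. So Corollary 3.4 applies with $U=\mathbb A_F$, and $\Lambda$ is a $K$-equivalence. The formula
$$f\otimes g\longmapsto g(a)\,f(c(a^s))$$
is a homotopy from $\operatorname{id}_{C_0(\mathbb A_F)}\otimes\beta_{x_0}$ to $\Lambda$. Therefore $\beta_{x_0}:C_0(\mathbb R)\to\mathcal A(M,F)$ is a $K$-equivalence for every finite $F$ containing $x_0$. Pass to the inductive limit. ∎

**Theorem 4.5** (Bott Periodicity). *Let $M=L^2(\Omega,X)$ be a continuum power as in Example 2.1 b.). The Bott homomorphism $C_0(\mathbb R)\to\mathcal A(M)$ is a $KK$-equivalence if $X$ is balanced, and it is null-homotopic if $X$ is not balanced.*

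*Proof.* Apply (2.1) in $M$ and in $X$. Squared distances are convex along geodesics, so the difference quotients converge monotonically. We obtain
$$\langle\log_yx,\log_yx'\rangle=\int_\Omega\big\langle\log_{y(\sigma)}x(\sigma),\ \log_{y(\sigma)}x'(\sigma)\big\rangle\,d\omega(\sigma).\tag{4.2}$$

If $X$ is not balanced, apply (4.2) to constant maps $x,x'$. It shows that $M$ is not balanced, and Proposition 4.4 a.) applies.

Suppose $X$ is balanced. The members of a finite set of simple functions are constant on the pieces of one finite partition of $\Omega$. Given the coefficients $a$, choose on each piece a point of $X$ which makes the sum in Definition 4.2 small. These points define a simple function $y$, and (4.2) shows that $M$ is balanced.

Next we show that $Y_F$ is convex. Let $y,y'\in M$ and $\lambda\in[0,1]$. Let $p_y(\sigma)$ be the $F\times F$ matrix of integrands in (4.2). By Lyapunov's theorem [13, Theorem 5.5], a finite nonatomic measure with values in a finite-dimensional space has convex range. So there is a measurable $\Omega'\subset\Omega$ with
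$$\int_{\Omega'}(p_y-p_{y'})\,d\omega=\lambda\int_\Omega(p_y-p_{y'})\,d\omega.$$
Let $y''$ agree with $y$ on $\Omega'$ and with $y'$ elsewhere. If $(t'')^2=\lambda t^2+(1-\lambda)(t')^2$, then
$$k_{y'',t''}=\lambda k_{y,t}+(1-\lambda)k_{y',t'}.$$
Thus $Y_F$ is the closure of a convex set.

By Proposition 4.4 b.), the Bott homomorphism is a $K$-equivalence. By Proposition 4.1, $\mathcal A(M)$ is a countable inductive limit of separable subhomogeneous algebras. It therefore satisfies the universal coefficient theorem, and a $K$-equivalence between algebras satisfying that theorem is a $KK$-equivalence [12]. ∎

**Corollary 4.6.** *If $X$ is separable and is either admissible or a Hadamard manifold, then $\mathcal A(L^2(\Omega,X))$ has $K_0=0$ and $K_1\cong\mathbb Z$. The Bott class generates $K_1$ and has an inverse in $KK$-theory. This holds in particular for the space of $L^2$-Riemannian metrics.*

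## 5. Symmetric Spaces of Finite Rank.

**Standing Assumptions.** From now on $M=X_p(\mathbb F)$ with $p\ge1$. We write $\mathcal H=\ell^2(\mathbb F)$, and $P_n$ for the projection onto the span $\mathcal H_n$ of the first $n$ basis vectors. The real vector space of Hermitian $p\times p$ matrices over $\mathbb F$ is denoted by $\operatorname{Herm}$, and $U\subset\operatorname{Herm}$ is the open set of invertible ones.

Let $E$ be the real Hilbert space of $\mathbb F$-linear maps $y:\mathbb F^p\to\mathcal H$, with inner product $\operatorname{Re}\operatorname{tr}(y^*y')$. Put
$$Q_y=y^*y,\qquad R_y=(1+Q_y)^{1/2}.$$
Sending $y$ to the plane $\{(R_yu,yu):u\in\mathbb F^p\}$ is a diffeomorphism of $E$ onto $M$, and we use it to identify them. The distance is given by hyperbolic principal angles [5]:
$$d(x,y)^2=\sum_{j=1}^p\theta_j^2,\tag{5.1}$$
where the numbers $\cosh\theta_j$ are the singular values of $G(x,y)=R_xR_y-x^*y$.

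The unitaries of $\mathcal H$ act isometrically by $y\mapsto uy$. The subspace $E_n=P_nE$ is a finite-dimensional totally geodesic submanifold $M_n$. These submanifolds have dense union, so $M$ is admissible.

We now construct affine families that are easier to handle than those of Section 4. For $v=(\xi,B)\in E_n\times\operatorname{Herm}$, put
$$\ell_v(y)=\operatorname{Re}\operatorname{tr}(\xi^*y+By^*y).$$
The Euclidean gradient of $\ell_v$ is $\xi+2yB$. Let $\kappa(y)$ be the norm of the identity map from $E$ to $T_yM$. It is positive, continuous and unitarily invariant, hence a continuous function of $Q_y$. Using the Riemannian gradient, define
$$D_v(y,t)=(\kappa(y)\operatorname{grad}\ell_v(y),\ t).$$
By the choice of $\kappa$,
$$|D_v(y,t)|^2\ge|\xi+2yB|^2+t^2,\tag{5.2}$$
and the two sides vanish at the same points.

The map $(y,t)\mapsto(P_ny,Q_y,t^2)$ takes $M\times[0,\infty)$ onto
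$$Y_n=\{(z,Q,r)\in E_n\times\operatorname{Herm}\times\mathbb R:Q\ge z^*z,\ r\ge0\}.$$
Its fibers are the orbits of the unitary group of $\mathcal H_n^\perp$. It has a continuous section, given by $y=z+\iota(Q-z^*z)^{1/2}$ for a fixed isometry $\iota:\mathbb F^p\to\mathcal H_n^\perp$. So the inner products $\langle D_v,D_{v'}\rangle$ are continuous functions on $Y_n$, and the $D_v$ form an affine Clifford family on $E_n\times\operatorname{Herm}$.

As in Proposition 4.1, $\mathcal C(Y_n)$ embeds isometrically in $\Pi_b(M)$. Its fiber at $(y,t)$ is $\operatorname{Cl}(N_y\oplus t\mathbb R)$, where $N_y$ is the span of the vectors $\operatorname{grad}\ell_v(y)$.

To compare this algebra with $\mathcal A(M,M_n)$, we use the nonnegative real quadratic forms
$$m_y(u,w)=|R_yu-y^*w|^2,\qquad(u,w)\in\mathbb F^p\oplus\mathcal H_n.$$
Let $q(u,w)=|w|^2-|u|^2$.

**Lemma 5.1.**

*a.) The form $m_y$ vanishes on an $n$-dimensional $\mathbb F$-subspace $L_y$, and $q>0$ on $L_y\setminus\{0\}$.*

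*b.) A real quadratic form which vanishes whenever $|u|=|w|=1$ is a multiple of $q$.*

*c.) If $|u|=|w|=1$ and $x_s=(\sinh s)\,wu^*\in M_n$, then*
$$d(x_s,y)-s\to\tfrac12\log m_y(u,w)\qquad\text{as }s\to\infty.$$

*Proof.* a.) The null space of $m_y$ is $L_y=\{(R_y^{-1}y^*w,w):w\in\mathcal H_n\}$, and $\|R_y^{-1}y^*\|<1$.

b.) Replacing $w$ by $-w$ shows that the mixed terms vanish. What remains takes opposite constant values on the two unit spheres.

c.) Since $R_{x_s}=1+(\cosh s-1)uu^*$,
$$G(x_s,y)=\tfrac12e^s\,u\,(R_yu-y^*w)^*+O(1).$$
By a.), $m_y(u,w)>0$. So one singular value is $\frac12e^sm_y(u,w)^{1/2}+O(1)$ and the others are bounded. Now use (5.1). ∎

**Proposition 5.2.** *If $n>p$, then $\mathcal A(M,M_n)=\mathcal C(Y_n)$.*

*Proof.* Let $x\in M_n$. The matrix $G=G(x,y)$ is a smooth function of $(z,Q)=(P_ny,Q_y)$. By (5.1),
$$d(x,y)^2=\operatorname{Re}\operatorname{tr}\vartheta(GG^*),\qquad\vartheta(\lambda)=(\operatorname{arccosh}\sqrt\lambda)^2,$$
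and $\vartheta$ extends analytically to $(0,\infty)$. So $d(x,y)^2=\psi(z,Q)$, where $\psi$ is smooth on a neighborhood of $\{Q\ge z^*z\}$. By the chain rule,
$$C_x=D_{v(z,Q)},\qquad v=\nabla\psi/2\kappa,\tag{5.3}$$
and $v$ is continuous. Also $|C_x|^2=d(x,y)^2+t^2$ is a proper function on $Y_n$. By Lemma 3.2, $\beta_x(f)\in\mathcal C(Y_n)$. This proves one inclusion. For the other we verify the two conditions of that lemma.

First we show that the functions $|C_x|^2$, $x\in M_n$, separate the points of $Y_n$. Suppose they agree at $(y,t)$ and $(y',t')$. Then
$$d(x_s,y)-d(x_s,y')=\frac{(t')^2-t^2}{d(x_s,y)+d(x_s,y')}\to0.$$
By Lemma 5.1 b.) and c.), $m_y-m_{y'}=\lambda q$ for some $\lambda$. Since $2n>n+p$, the subspaces $L_y$ and $L_{y'}$ share a nonzero vector. Evaluating there gives $\lambda=0$.

The restriction of $m_y$ to $\mathbb F^p$ determines $Q_y$, and its mixed terms then determine $P_ny$. So these are the same for $y$ and $y'$. Then $d(x,y)=d(x,y')$, and $t=t'$. By the Stone–Weierstrass theorem, the elements $e^{-C_x^2}$ generate $C_0(Y_n)$.

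Next fix $(y,t)$, and let $W\subset N_y\oplus t\mathbb R$ be the span of the vectors $C_x(y,t)$, $x\in M_n$. We must show that equality holds. The functions $d(x_s,\cdot)-s$ are convex along geodesics and converge pointwise to a smooth function. Their directional derivatives at $y$ therefore converge to those of the limit. Since $W$ is finite-dimensional,
$$\frac{C_{x_s}(y,t)}{d(x_s,y)}\longrightarrow\Big(\tfrac12\operatorname{grad}_y\log m_y(u,w),\ 0\Big)\in W$$
for all unit vectors $u,w$.

Let $\dot y\in T_yM$ be orthogonal to all these gradients, and let $\dot m$ be the derivative of $m_y$ in the direction $\dot y$. By Lemma 5.1 b.), $\dot m=\lambda q$. For $(u,w)\in L_y$, the function $y'\mapsto m_{y'}(u,w)$ has a minimum at $y$. So $\dot m$ vanishes on $L_y$, and $\lambda=0$.

It follows that the derivatives of $Q_y$ and $P_ny$ in the direction $\dot y$ vanish. In other words, $\dot y\perp N_y$. Thus $W\supset N_y\oplus0$. Since $W$ also contains $C_0(y,t)$, whose last coordinate is $t$, we have $W=N_y\oplus t\mathbb R$. Hence $\mathcal A(M,M_n)$ maps onto every fiber. ∎

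For $B\in\operatorname{Herm}$, write $D_B=D_{(0,B)}$. This operator does not depend on $n$.

**Theorem 5.3.** *The $*$-homomorphism*
$$\Lambda:C_0(\mathbb R\times U)\to C_0(\operatorname{Herm})\otimes\mathcal A(M),\qquad\Lambda(f\otimes g)(B)=g(B)\,f(D_B),$$
*is a $K$-equivalence. It yields an isomorphism*
$$K_i(\mathcal A(X_p(\mathbb F)))\cong\bigoplus_{k=0}^pK_{i+1}\big(\operatorname{Gr}_k(\mathbb F^p)\big),$$
*under which the image of $(\beta_x)_*$ is the summand $k=0$.*

*Proof.* Fix $n>p$. We apply Corollary 3.4 to the open subset $E_n\times U$ of $E_n\times\operatorname{Herm}$. Condition i.) follows from (5.2), because $|y|^2=\operatorname{tr}Q_y$. For $v=(\xi,B)$, the zero set is
$$Z_v=\{(z,Q,0)\in Y_n:\ \xi+2zB=0,\ (Q-z^*z)B=0\}.$$

If $B$ is invertible, this is a single point, which gives ii.). If $B$ is singular, $Z_v$ is either empty or homeomorphic to the product of an affine space with the cone
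$$\{Q'\ge0:Q'B=0\}.$$
Let $Q_0\ne0$ be the projection onto $\ker B$. The translations $Q'\mapsto Q'+sQ_0$, $s\in[0,\infty]$, contract the one-point compactification of this cone to infinity. So $K^*(Z_v)=0$, which gives iii.).

By Corollary 3.4 and Proposition 5.2, the map
$$f\otimes g\longmapsto g(\xi,B)\,f(D_{(\xi,B)})$$
is a $K$-equivalence from $C_0(\mathbb R\times E_n\times U)$ to $C_0(E_n\times\operatorname{Herm})\otimes\mathcal A(M,M_n)$. Replacing $D_{(\xi,B)}$ by $D_{(s\xi,B)}$, $s\in[0,1]$, deforms it to $\operatorname{id}_{C_0(E_n)}\otimes\Lambda$. Thus $\Lambda$ is a $K$-equivalence into $C_0(\operatorname{Herm})\otimes\mathcal A(M,M_n)$ for every $n>p$. Its formula is independent of $n$, so the first assertion follows on passing to the limit.

Let $\nu=\dim\operatorname{Herm}$. Bott periodicity, and Poincaré duality for the open set $U\subset\mathbb R^\nu$, give
$$K_i(\mathcal A(M))\cong K^{i+\nu+1}(U)\cong K_{i+1}(U).$$
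The last group is $K$-homology with compact supports. The map sending $B$ to its negative spectral subspace is a homotopy equivalence from $U$ to $\coprod_k\operatorname{Gr}_k(\mathbb F^p)$. This proves the formula.

The component $k=0$ is the convex set $U_+$ of positive definite matrices. Deform $D_B$ to $D_1$ along the segment from $B$ to $1$. This shows that the restriction of $\Lambda$ to $C_0(\mathbb R\times U_+)$ is homotopic to the tensor product of $f\mapsto f(D_1)$ with the $K$-equivalence $C_0(U_+)\to C_0(\operatorname{Herm})$.

It remains to compare $D_1$ with $C_0$. In terms of the angles between $0$ and $y$, we have $\ell_{(0,1)}(y)=\sum\sinh^2\theta_j$. This function increases along geodesics issuing from $0$, so $\langle D_1,C_0\rangle\ge0$ everywhere. Hence
$$|(1-s)D_1+sC_0|^2\ge(1-s)^2|D_1|^2+s^2|C_0|^2,$$
and the right side tends to infinity on $Y_n$ uniformly in $s\in[0,1]$. By (5.3) and Lemma 3.2, the functional calculus of these operators is a homotopy from $f\mapsto f(D_1)$ to $\beta_0$. ∎

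The complex and quaternionic Grassmannians have cells in even dimensions only. For fixed $p$ there are $2^p$ cells in all. Also, $\operatorname{Gr}_1(\mathbb R^2)$ is a circle, and $\operatorname{Gr}_1(\mathbb R^3)\cong\operatorname{Gr}_2(\mathbb R^3)$ is the real projective plane. This gives the following values.

| $M$ | $K_0(\mathcal A(M))$ | $K_1(\mathcal A(M))$ |
|---|---|---|
| $X_1(\mathbb R)$ | $0$ | $\mathbb Z^2$ |
| $X_2(\mathbb R)$ | $\mathbb Z$ | $\mathbb Z^3$ |
| $X_3(\mathbb R)$ | $(\mathbb Z/2)^2$ | $\mathbb Z^4$ |
| $X_p(\mathbb C)$, $X_p(\mathbb H)$ | $0$ | $\mathbb Z^{2^p}$ |

**Corollary 5.4.** *For each of the admissible Hilbert–Hadamard spaces $X_p(\mathbb F)$, the Bott homomorphism fails to be surjective in $K$-theory, even rationally. In particular, it has no inverse in $KK$-theory or in $E$-theory.*

*Proof.* The summand $k=p$ in Theorem 5.3 is a copy of $\mathbb Z$ in the cokernel. ∎
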